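\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,microtype}
\usepackage[total={152mm,220mm}]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\title{When are discrete and hybrid universality equivalent to continuous universality?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\GG}{\mathbb G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\ff}{\mathfrak f}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\vskip 4pt\noindent\textbf{#1}}

\begin{document}
\maketitle

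\begin{abstract}
Andersson proved that continuous universality is equivalent to discrete universality along an arithmetic progression, and to hybrid universality with a rotation of a torus. We determine how far this equivalence extends. We give a necessary and sufficient condition on an arbitrary nondecreasing unbounded sequence of shifts, or more generally on a measure, for universality along it to be equivalent to continuous universality. We also show that a compact dynamical system can replace the rotation if and only if it is minimal. In the classical strip these conditions are necessary even for Dirichlet series. The ordinates of the zeros of the Riemann zeta-function satisfy our condition, so every universal function is universal along them, without the Riemann hypothesis or any form of the pair correlation conjecture.
\end{abstract}

\section{Introduction}

Voronin's universality theorem \cite{Voronin}, in its modern form, concerns a compact set $K$ with connected complement in the strip $1/2<\Re(s)<1$. It says that a continuous zero-free function on $K$, analytic in the interior, is uniformly approximated by $\zeta(s+it)$ for a set of $t$ of positive lower density. Reich \cite{Reich} showed that $t$ can be taken from an arithmetic progression. Gonek \cite{Gonek} introduced hybrid universality, where finitely many numbers $\lambda_j^{-it}$ are prescribed as well. For a long time these variants were proved separately for each zeta-function; see \cite{Matsumoto}. Sourmelidis \cite{Sourmelidis} connected the continuous and discrete versions through a theorem of Conejero, M\"uller and Peris \cite{CMP}, assuming a Riemann hypothesis in the zero-free case. Andersson \cite{Andersson} then proved unconditionally that all three versions are equivalent, for every function.

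Many other sequences of shifts have been studied for particular zeta-functions. Among them are powers $n^\beta$ \cite{DubLau,Pan18}, Gram points \cite{KorLau}, and the ordinates $0<\gamma_1\le\gamma_2\le\cdots$ of the nontrivial zeros of $\zeta$, counted with multiplicity. Garunk\v stis, Laurin\v cikas and Macaitien\.e \cite{GLM} proved that $\zeta$ is universal along $(\alpha\gamma_n)$ under the weak Montgomery conjecture
\[
 \#\{(m,n):\gamma_m,\gamma_n\le T,\ |\gamma_m-\gamma_n|<c/\log T\}\ll T\log T .
\]
The same hypothesis appears in later extensions; see \cite{Nakai} and the references there. The unconditional theorem of Sourmelidis, Srichan and Steuding \cite{SSS} concerns a subsequence of the ordinates.

In this paper we find all nondecreasing sequences, and all compact dynamical systems, for which Andersson's equivalence is true. Theorem \ref{main} gives the criterion for sequences. It is stated for measures, so it also covers weighted universality and nonlinear continuous shifts. For sequences of integers it reduces to one covering condition (Theorem \ref{integers}). The criterion holds for the ordinates $\gamma_n$, the Gram points and all Beatty sequences. It fails for the primes, for the squarefree numbers, and for certain arbitrarily small perturbations of the integers (Theorem \ref{examples}). For hybrid universality the criterion is minimality (Theorem \ref{hybrid}). A given zeta-function may of course be universal along a sequence that fails the criterion, but this cannot be deduced from its continuous universality alone.

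The positive results start from Andersson's idea of applying universality on several translates of one compact set. Our main new point is that this idea extracts all the information there is. Every set of real numbers with the combinatorial property it yields contains all the positive approximating shifts of some universal function, for a suitable target (Lemma \ref{rich}). To build this function we use Carleman's method of successive approximation. Placing polynomials along separated sets of positive lower density goes back to Bayart and Grivaux \cite{BayGri}, and for separation lemmas for sets of integers related to Lemma \ref{split} see \cite{MMP,CarMur}. Our covering conditions are close to the separated covering property of Glasner, Tsankov, Weiss and Zucker \cite{GTWZ}. The sufficiency of minimality adapts Furstenberg's argument \cite{Furstenberg} that minimal systems are disjoint from Bernoulli shifts.

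\section{Zero-free universality}

Fix $S=\{s\in\C:\sigma_1<\Re(s)<\sigma_2\}$, where $-\infty\le\sigma_1<\sigma_2\le\infty$. The letter $Z$ denotes a meromorphic function on $S$. A \emph{target} is a triple $\ff=(K,f,\varepsilon)$, where $\varepsilon>0$, the set $K\subset S$ is nonempty and compact with connected complement, and $f$ is continuous and zero-free on $K$ and analytic in its interior. The open sets
\[
 A_Z(\ff)=\Big\{t\in\R:\max_{s\in K}|Z(s+it)-f(s)|<\varepsilon\Big\}
\]
are the \emph{approximation sets} of $Z$. By Mergelyan's theorem, a function that is continuous on a compact set with connected complement and analytic in its interior is a uniform limit of polynomials. Applied to $\log f$, it shows that $f$ is a uniform limit of functions $e^p$ with $p\in\Q(i)[s]$.

\begin{defn}
A \emph{shift measure} is a Borel measure $\nu$ on $\R$, concentrated on $[0,\infty)$, such that $N(T)=\nu([0,T])$ is finite and tends to infinity. It is \emph{doubling} if $N(2T)\ll N(T)$ for large $T$. The lower $\nu$-density of a Borel set $A$ is $\liminf_{T\to\infty}\nu(A\cap[0,T])/N(T)$. We call $Z$ \emph{$\nu$-universal} if all its approximation sets have positive lower $\nu$-density.
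\end{defn}

Lebesgue measure gives continuous universality, and then we simply call $Z$ \emph{universal}. If $\nu$ counts the terms of a sequence $0\le t_1\le t_2\le\cdots$ tending to infinity, then $\nu$-universality is the usual discrete universality
\[
 \liminf_{M\to\infty}\frac1M\#\Big\{n\le M:\max_{s\in K}|Z(s+it_n)-f(s)|<\varepsilon\Big\}>0 .
\]
Repeated terms cause no difficulty, since this quotient is monotone along a block of equal terms.

\begin{defn}
A set is \emph{$R$-separated} if its distinct points are at least $R$ apart. An \emph{$(R,\delta)$-comb} is a set $E=F+[-\delta,\delta]$, where $F\subset\R$ is finite, nonempty and $R$-separated. A \emph{unit interval} is an interval $[m,m+1)$ with $m\in\Z$.
\end{defn}

For a comb $E$ and $0<\theta<1$ put
\begin{gather*}
 a_E(X,\theta)=\min\Big\{\sum_{m\in U}\nu(m+E):U\subset\{1,\dots,X\},\ \#U\ge\theta X\Big\}\qquad(X\in\N),\\
 \Sigma_E(T,\theta)=\sum_{1\le 2^l\le T/2}a_E(2^l,\theta).
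\end{gather*}
For $X\ge0$ let $b(X,\theta)$ be the least number of unit intervals whose union $U$ satisfies $\nu(U\cap[0,X])\ge\theta N(X)$. Our two conditions depend on $\nu$ alone. The first limits its holes and the second its clusters.
\begin{itemize}
\item[(H)] For all $R,\delta>0$ and every sequence $T_k\to\infty$ there is an $(R,\delta)$-comb $E$ such that
\[
 \limsup_{k\to\infty}\frac{\Sigma_E(T_k,\theta)}{N(T_k)}>0\qquad\text{for every }0<\theta<1.
\]
\item[(C)] For every $0<\theta<1$ we have $\displaystyle\liminf_{T\to\infty}\frac1T\max_{X\le T}b(X,\theta)>0$.
\end{itemize}

Our counterexamples will lie in a class $\cZ$, which may be taken to be either of the following:
\begin{itemize}
\item the zero-free entire functions;
\item when $\sigma_2-\sigma_1\le1$, the Dirichlet series $\sum c_nn^{-s}$ that converge absolutely for $\Re(s)\ge\sigma_2$ and continue analytically, without zeros, to $\Re(s)>\sigma_1$.
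\end{itemize}

\begin{thm}\label{main}
For every shift measure $\nu$ the following statements are equivalent.
\begin{enumerate}
\item A function $Z$ is $\nu$-universal in $S$ if and only if it is universal in $S$.
\item A function $Z\in\cZ$ is $\nu$-universal in $S$ if and only if it is universal in $S$.
\item The measure $\nu$ satisfies \textup{(H)} and \textup{(C)}.
\end{enumerate}
More precisely, \textup{(H)} holds if and only if every universal function is $\nu$-universal, and it forces $\nu$ to be doubling. Condition \textup{(C)} implies that every $\nu$-universal function is universal, and for doubling $\nu$ it is also necessary for this.
\end{thm}

We need four lemmas. The first is the argument of \cite{Andersson}.

\begin{lem}\label{comb}
\textup{(i)} For every target $\ff$, all sufficiently large $R$ and all sufficiently small $\delta>0$, the following holds. For each $(R,\delta)$-comb $E$ there is a target $\ff'$ with $A_Z(\ff')+E\subset A_Z(\ff)$.

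\textup{(ii)} For $R,\delta>0$ and $J\in\N$ there is an $(R,\delta)$-comb each translate of which contains $J$ consecutive terms of every progression $\tau+R\Z$.
\end{lem}

\begin{proof}
(i) Choose $g=e^p$ with $|g-f|<\varepsilon/3$ on $K$. Let $\delta\le1$ be so small that $|g(s+iv)-g(s)|<\varepsilon/3$ for $s\in K$ and $|v|\le\delta$. Let $K_0\subset S$ be a closed rectangle containing $K+i[-1,1]$, and let $R$ exceed its height. Given $E=F+[-\delta,\delta]$, take $\ff'=(K_0+iF,f',\varepsilon/3)$, where $f'(s+iu)=g(s)$ for $s\in K_0$ and $u\in F$. If $t\in A_Z(\ff')$, $u\in F$ and $|v|\le\delta$, then $|Z(s+i(t+u+v))-g(s+iv)|<\varepsilon/3$ on $K$. Hence $t+u+v\in A_Z(\ff)$.

(ii) Take an integer $M\ge R/\delta$ and
\[
 F=\{lR/M+(n+lJ)R:0\le l<M,\ 0\le n<J\}.
\]
This set is $R$-separated. For any $t$, one of the numbers $t+lR/M$ is within $\delta$ of $\tau+R\Z$, and this $l$ gives the required terms.
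\end{proof}

Given numbers $r_j\ge1$, we say that sets $W_1,W_2,\dots$ are \emph{$(r_j)$-spaced} if $W_j\subset[2r_j,\infty)$ and the intervals $[w-r_j,w+r_j]$, indexed by the pairs $(j,w)$ with $w\in W_j$, are pairwise disjoint.

\begin{lem}\label{build}
Let $R,\delta>0$. There are a target $\ff_*$, numbers $r_j\ge1\ge\eta_j>0$ and $(R,\delta)$-combs $E_j\subset[-r_j,r_j]$ with the following property. For all $(r_j)$-spaced sets $W_j$ there is $Z\in\cZ$ such that
\begin{itemize}
\item[\textup{(a)}] $A_Z(\ff_*)\cap[0,\infty)\subset\bigcup_j(W_j+E_j)$;
\item[\textup{(b)}] every approximation set of $Z$ contains $W_j+[-\eta_j,\eta_j]$ for some $j$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\sigma_0\in(\sigma_1,\sigma_2)$. Let $Q_j\subset S$ be increasing closed rectangles whose interiors contain $\sigma_0$ and exhaust $S$, with horizontal sides on $\Im(s)=\pm j$. Let $p_1,p_2,\dots$ list $\Q(i)[s]$, each polynomial occurring infinitely often. Choose $0<\eta_j\le1$ with $|p_j(s+iv)-p_j(s)|\le1/j$ for $s\in Q_j$ and $|v|\le\eta_j$. Put $r_j=j+R+\delta+3$. Let $\phi_j:\R\to\C$ be the continuous function that equals $p_j(\sigma_0+iy)$ for $|y|\le j$, vanishes for $|y|\ge j+1$, and is linear on the two remaining intervals.

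\step{The target and the combs.} Let $\ff_*=(K_*,f_*,1)$, where
\[
 K_*=\sigma_0+i[0,R],\qquad f_*(\sigma_0+iy)=4+4y/\delta,
\]
and put
\[
 P_j=\big\{u\in\R:|e^{\phi_j(u+y)}-4-4y/\delta|\le2\text{ for }0\le y\le R\big\}.
\]
The case $y=0$ shows that $P_j\subset[-j-1,j+1]$. Suppose $u,u'\in P_j$ and $0\le u'-u\le R$. Then $e^{\phi_j(u')}$ is within $2$ of both $4$ and $4+4(u'-u)/\delta$, so $u'-u\le\delta$. Let $F_j$ be a maximal $R$-separated subset of $P_j$, or $F_j=\{0\}$ if $P_j$ is empty. Each point of $P_j$ is within $R$ of $F_j$, and hence within $\delta$. Thus
\begin{equation}\label{PE}
 P_j\subset E_j:=F_j+[-\delta,\delta].
\end{equation}

\step{Reduction to an approximation problem.} Let the $W_j$ be given. Let $\Gamma$ be the union of the ray $\sigma_0+i[0,\infty)$ and all rectangles $Q_j+iw$ with $w\in W_j$. Define a continuous function $\Phi$ on $\Gamma$ by
\[
 \Phi(\sigma_0+iy)=\sum_j\sum_{w\in W_j}\phi_j(y-w),\qquad \Phi(s)=p_j(s-iw)\quad(s\in Q_j+iw).
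\]
We shall find $G$ such that $Z=e^G\in\cZ$ and
\begin{equation}\label{approx}
 |e^G-e^\Phi|<1\ \text{ on }\Gamma,\qquad |G-\Phi|\le1/j\ \text{ on }Q_j+iw\quad(w\in W_j).
\end{equation}

Assume this, and let $t\ge0$ belong to $A_Z(\ff_*)$. Then $e^{\Phi(\sigma_0+i(t+y))}$ is within $2$ of $4+4y/\delta$ for $0\le y\le R$. In particular $\Phi(\sigma_0+it)\ne0$, so $|t-w|\le j+1$ for some $j$ and $w\in W_j$. Since $[t,t+R]\subset[w-r_j,w+r_j]$, we get $t-w\in P_j$. Now \eqref{PE} gives (a).

For (b), let $(K,f,\varepsilon)$ be a target and choose $p\in\Q(i)[s]$ with $\max_K|e^p-f|<\varepsilon$. There are arbitrarily large $j$ with $p_j=p$ and $K+i[-1,1]\subset Q_j$. For these, $|G(s+it)-p(s)|\le2/j$ whenever $s\in K$ and $t\in W_j+[-\eta_j,\eta_j]$. A large enough $j$ gives (b).

\step{The entire case.} Choose $0=y_0<y_1<\cdots$ with $y_m\ge y_{m-1}+1$, none lying in an interval $(w-r_j,w+r_j)$ with $w\in W_j$. The set $\Gamma_m=\Gamma\cap\{y_{m-1}\le\Im(s)\le y_m\}$ is a segment carrying finitely many disjoint rectangles. Hence there are $\epsilon_1\ge\epsilon_2\ge\cdots>0$ such that \eqref{approx} holds as soon as $|G-\Phi|\le\epsilon_m$ on $\Gamma_m$ for all $m$. Put $\kappa_m=2^{-m}\epsilon_{m+1}$. Take closed rectangles $L_0\subset L_1\subset\cdots$ whose interiors exhaust $\C$, such that $L_m$ has its top side on $\Im(s)=y_m$ and contains $\Gamma\cap\{\Im(s)\le y_m\}$.

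Start with $G_0=0$ and suppose that $G_{m-1}$ is defined. The sets $L_{m-1}$ and $\Gamma_m$ meet only at $s_m=\sigma_0+iy_{m-1}$, and their union has connected complement. Put $c_m=(\Phi-G_{m-1})(s_m)$. Define $h_m=0$ on $L_{m-1}$ and
\[
 h_m(s)=\Phi(s)-G_{m-1}(s)-c_m\max\big(0,\,1+y_{m-1}-\Im(s)\big)\qquad(s\in\Gamma_m).
\]
The last term vanishes on the rectangles and at $s_{m+1}$. So $h_m$ is continuous on $L_{m-1}\cup\Gamma_m$ and analytic in the interior, and there is a polynomial $D_m$ with
\begin{equation}\label{Dm}
 |D_m-h_m|<\kappa_m\qquad\text{on }L_{m-1}\cup\Gamma_m.
\end{equation}
Put $G_m=G_{m-1}+D_m$. We have $c_1=0$ and $|c_{m+1}|<\kappa_m$. The series $G=\sum D_m$ converges uniformly on each $L_m$, and on $\Gamma_m$ we have $|G-\Phi|\le|c_m|+\sum_{l\ge m}\kappa_l\le\epsilon_m$.

\step{The Dirichlet series case.} Now let $L_m$ be given by $\sigma_2-1\le\Re(s)\le\sigma_2+m$ and $-m-1\le\Im(s)\le y_m$. It suffices to satisfy \eqref{Dm} with a Dirichlet polynomial $D_m(s)=\sum d_nn^{\sigma_2-s}$ such that $\sum|d_n|\le2^{-m}$. Indeed, $G$ is then analytic for $\Re(s)>\sigma_2-1$, and both $G$ and $e^G$ are absolutely convergent Dirichlet series for $\Re(s)\ge\sigma_2$.

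Choose $\lambda>0$ with $\lambda|\Im(s)|<1$ on $L_{m-1}\cup\Gamma_m$, and use the conformal coordinate $z=e^{\lambda(\sigma_2-s)}$. The image of $\Gamma_m$ lies in $|z|>\rho$ for some $\rho>1$. The union of the disc $|z|\le\rho$ and the image of $L_{m-1}$ is star-shaped, and the image of $\Gamma_m$ is attached to it at one point. So the whole union has connected complement. Transfer $h_m$ to this union, with the value $0$ on the disc, and approximate it within $\kappa$ by a polynomial $\sum b_lz^l$. Cauchy's inequalities give $\sum|b_l|\le\kappa\rho/(\rho-1)$. Put
\[
 D_m(s)=\sum_lb_l\,\lceil e^{\lambda l}\rceil^{\sigma_2-s}.
\]
For $x\ge1$ and $\Re(s)\ge\sigma_2-1$, the derivative of $x^{\sigma_2-s}$ with respect to $x$ has modulus at most $|s-\sigma_2|$. Therefore $|D_m(s)-\sum b_lz^l|\le|s-\sigma_2|\sum|b_l|$. Taking $\kappa$ small finishes the proof.
\end{proof}

\begin{lem}\label{split}
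Let $\nu$ be a doubling shift measure, let $V_1,V_2,\dots$ be Borel sets of positive lower $\nu$-density, and let $r_j\ge1\ge\eta_j>0$. There are $(r_j)$-spaced sets $W_j\subset V_j$ such that each $W_j+[-\eta_j,\eta_j]$ has positive lower $\nu$-density.
\end{lem}

\begin{proof}
Choose $C_0\ge2$ with $N(2T)\le C_0N(T)$ for large $T$. Put
\[
 q=C_0^2,\qquad x_l=\min\{T\ge0:N(T)\ge q^l\},\qquad I_l=(x_{l-1},x_l].
\]
For $l\ge l_0$ we have $q^l\le N(x_l)\le C_0N(x_l/2)<C_0q^l$. Hence $N(2x_l)<q^{l+1}$ and $x_{l+1}>2x_l$.

If $V_j$ has lower $\nu$-density greater than $d>0$, and $C_0q^{-g}\le d/2$, then $\nu(V_j\cap(x_{l-g},x_l])\ge dq^l/2$ for large $l$. So for some $c_j>0$ the set
\[
 J_j=\{l>l_0:\nu(V_j\cap I_l)\ge c_jq^l,\ x_{l-1}\ge4r_j\}
\]
is infinite with bounded gaps. Cut $J_j$ into groups of $2^{j+2}$ consecutive elements. We claim that one can select an element from each group, for all $j$ at once, so that any two selections differ by at least $2$.

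Suppose that $\Z$ is partitioned into pairs, and that finite nonempty sets $P_\iota\subset\Z$ satisfy $\sum_{\iota:\,l\in P_\iota}1/\#P_\iota\le1/2$ for every $l$. Spread a unit weight evenly over each $P_\iota$. Each pair receives weight at most $1$, so any $n$ of the sets together meet at least $n$ pairs. By Hall's marriage theorem for families of finite sets \cite{Hall}, there are representatives $l_\iota\in P_\iota$ lying in distinct pairs.

Apply this first to the halves of all the groups and the pairs $\{2m,2m+1\}$, as we may since $\sum_j2^{-j-1}=1/2$. Each group keeps two elements, and these two-element sets are disjoint. Apply it again to these sets and the pairs $\{2m-1,2m\}$. This proves the claim. The set $J_j'$ of elements selected from the groups of $J_j$ has bounded gaps.

Fix an integer $M_j$ with $(M_j-1)\eta_j>2r_j$, and sort the intervals $[n\eta_j,(n+1)\eta_j)$ by the class of $n$ modulo $M_j$. For $l\in J_j'$, one class covers a part of $V_j\cap I_l$ of mass at least $c_jq^l/M_j$. Choose one point of $V_j\cap I_l$ in each interval of this class that meets it. Let $W_j$ consist of these points, for all $l\in J_j'$. Since $J_j'$ has bounded gaps, $W_j+[-\eta_j,\eta_j]$ has positive lower $\nu$-density.

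Points chosen in the same $I_l$ are more than $2r_j$ apart. If $l\in J_j'$, $l'\in J_{j'}'$ and $l<l'$, then $l\le l'-2$. The distance between $I_l$ and $I_{l'}$ therefore exceeds $x_{l'-1}/2\ge2\max(r_j,r_{j'})$. So the sets are $(r_j)$-spaced.
\end{proof}

We shall often apply Lemma \ref{split} to the counting measure on $\N$ and sets $V_j\subset\N$. The sets $W_j$ then have positive lower density, so the function given by Lemma \ref{build} is universal.

\begin{defn}
A set $A\subset\R$ is \emph{rich} if there are $R,\delta>0$ such that $\{m\in\N:m+E\subset A\}$ has positive lower density for every $(R,\delta)$-comb $E$.
\end{defn}

\begin{lem}\label{rich}
The approximation sets of a universal function are rich. Conversely, every rich set contains $A_Z(\ff)\cap[0,\infty)$ for some universal $Z\in\cZ$ and some target $\ff$.
\end{lem}

\begin{proof}
Let $A$ be an approximation set of a universal function, let $R,\delta$ be as in Lemma \ref{comb}(i), and let $E$ be an $(R,\delta)$-comb. There is an approximation set $V$ with $V+E\subset A$. Now apply both parts of Lemma \ref{comb} to $V$, with an integer in place of $R$. We get an approximation set $V'$ and a comb $E'$ such that $V'+E'\subset V$ and every translate of $E'$ contains an integer. Each point of $V'$ is thus within a bounded distance of $V\cap\Z$, so $V\cap\N$ has positive lower density.

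For the converse, take the data of Lemma \ref{build} for the numbers $R,\delta$ of the rich set $A$. Apply Lemma \ref{split} to $V_j=\{m\in\N:m+E_j\subset A\}$, and then Lemma \ref{build} to the resulting sets $W_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All the assertions follow from the five steps below.

\step{(H) implies that universal functions are $\nu$-universal.} Suppose that an approximation set $A$ of a universal function satisfies $\nu(A\cap[0,T_k])=o(N(T_k))$, where $T_k\to\infty$. By Lemma \ref{rich} it is rich, with parameters $R,\delta$ say. Let $E$ be any $(R,\delta)$-comb, and choose $\theta>0$ so that $V=\{m\in\N:m+E\subset A\}$ has lower density greater than $2\theta$. For large $l$, the set $V\cap(\theta2^l,2^l]$ competes in the definition of $a_E(2^l,\theta)$. These sets have bounded overlap, and so do the sets $m+E$. Hence, for large $T$,
\[
 \Sigma_E(T,\theta)\ll1+\sum_{m\in V,\ m\le T/2}\nu(m+E)\ll1+\nu(A\cap[0,T]).
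\]
Taking $T=T_k$ contradicts (H).

\step{If (H) fails, some universal $Z\in\cZ$ is not $\nu$-universal.} Let (H) fail for $R$, $\delta$ and $(T_k)$, and take the data of Lemma \ref{build}. For each $j$ there is $\theta_j$ with $\Sigma_{E_j}(T_k,\theta_j)=o(N(T_k))$. After passing to a subsequence we have
\begin{equation}\label{small}
 T_{k+1}\ge(k+1)T_k,\qquad \sum_{j\le k}\Sigma_{E_j}(T_k,\theta_j)\le N(T_k)/k .
\end{equation}
Take a set attaining the minimum $a_{E_j}(2^l,\theta_j)$, and let $U_{j,l}$ consist of its elements greater than $\theta_j2^{l-1}$. Then $\#U_{j,l}\ge\theta_j2^{l-1}$. Let $V_j$ be the union of the $U_{j,l}$ over all $l$ such that
\[
 \theta_j2^{l-1}>2T_j\qquad\text{and}\qquad2^l\notin\bigcup_k\,(T_k/2,\ 4T_k/\theta_j).
\]
These $l$ form an infinite set with bounded gaps, so $V_j$ has positive lower density. Lemmas \ref{split} and \ref{build} give sets $W_j\subset V_j$ and a universal $Z\in\cZ$.

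Suppose that $w\in W_j$ and that $w+E_j$ meets $[0,T_k]$. Since $w-r_j\ge w/2$, we have $w\le2T_k$, and so $j<k$. Also $w\in U_{j,l}$ for one of the above $l$. Then $2^l<4T_k/\theta_j$, and hence $2^l\le T_k/2$. By Lemma \ref{build}(a) and \eqref{small},
\[
 \nu\big(A_Z(\ff_*)\cap[0,T_k]\big)\le\sum_{j\le k}\Sigma_{E_j}(T_k,\theta_j)\le N(T_k)/k .
\]

\step{(H) implies that $\nu$ is doubling.} Using the integers in $(2^{l-1},2^l]$ to bound $a_E(2^l,1/2)$, we get $\Sigma_E(T,1/2)\ll_EN(3T/4)$ for large $T$. So (H) rules out any sequence $T_k\to\infty$ with $N(3T_k/4)=o(N(T_k))$. Thus $N(T)\ll N(3T/4)$.

\step{(C) implies that $\nu$-universal functions are universal.} Let $A$ be an approximation set of a $\nu$-universal function. By Lemma \ref{comb}(i) there are $0<\delta\le1$ and a set $V$, of lower $\nu$-density greater than some $\theta>0$, with $V+[-\delta,\delta]\subset A$. For large $X$ the set $V\cap[0,X]$ meets at least $b(X,\theta)$ unit intervals. By (C), the set $V\cap[0,T]$ therefore meets $\gg T$ of them. Each of these contains a part of $A$ of length at least $\delta$.

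\step{If $\nu$ is doubling and (C) fails, some $\nu$-universal $Z\in\cZ$ is not universal.} There are $\theta$ and $T_k\to\infty$ with $\max_{X\le T_k}b(X,\theta)=o(T_k)$. Since $b(X,\theta)\le X+1$, it follows that
\begin{equation}\label{few}
 \sum_{1\le2^l\le T_k}b(2^l,\theta)=o(T_k).
\end{equation}
We may assume that $T_1>1$, $T_{k-1}<\sqrt{T_k}$ and $N(T_{k-1})\le N(\sqrt{T_k})/k$. Let $U_l$ be the part in $[0,2^l]$ of a union of $b(2^l,\theta)$ unit intervals, chosen so that $\nu(U_l)\ge\theta N(2^l)$. Put
\[
 V=[0,\infty)\setminus\bigcup_k\Big([\sqrt{T_k},T_k]\setminus\bigcup_{2^l\le T_k}U_l\Big).
\]
For $\sqrt{T_k}\le T\le T_k$ and large $k$, the set $U_l$ with $T/2<2^l\le T$ shows that
\[
 \nu(V\cap[0,T])\ge\theta N(T/2)-N(T_{k-1})\gg N(T).
\]
On $[T_k,\sqrt{T_{k+1}})$ the quotient $\nu(V\cap[0,T])/N(T)$ is nondecreasing. So $V$ has positive lower $\nu$-density. By \eqref{few}, the set $V\cap[0,T_k]$ meets at most $\xi_kT_k$ unit intervals, where $0<\xi_k\to0$.

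Take the data of Lemma \ref{build} with $R=\delta=1$. Choose $k_j$ so that $r_j\le\xi_k^{-1/2}$ for all $k>k_j$, and put $V_j=V\cap(T_{k_j},\infty)$. Lemma \ref{split}, applied to $\nu$, and Lemma \ref{build} give sets $W_j\subset V_j$ and a $\nu$-universal $Z\in\cZ$. If $w\in W_j$ and $w+E_j$ meets $[0,T_k/2]$, then $w\le T_k$, so $r_j\le\xi_k^{-1/2}$. A unit interval contains at most one point of $\bigcup_jW_j$. Therefore
\[
 \meas\big(A_Z(\ff_*)\cap[0,T_k/2]\big)\le\xi_kT_k\cdot2\xi_k^{-1/2}=o(T_k),
\]
and $Z$ is not universal.
\end{proof}

\section{Discrete universality}

We call a nondecreasing sequence \emph{admissible} if its counting measure satisfies (H) and (C), that is, if universality along it is equivalent to continuous universality. The conditions do not involve the strip, so the substitution $Z(s)\mapsto Z(\alpha s)$ shows that multiplication by $\alpha>0$ preserves admissibility.

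For integer sequences the criterion takes a simpler form. Call $\cT\subset[1,\infty)$ \emph{thick} if it contains an interval $[X,kX]$ for every $k$.

\begin{thm}\label{integers}
For an infinite set $B\subset\N$, listed in increasing order, the following statements are equivalent.
\begin{enumerate}
\item The sequence $B$ is admissible.
\item For every $R>0$ and every thick set $\cT$ there is a finite $R$-separated set $F\subset\Z$ with
\[
 \limsup_{T\to\infty,\ T\in\cT}\frac1T\#\{1\le m\le T:(m+F)\cap B\ne\emptyset\}=1.
\]
\end{enumerate}
In particular, if $B-F$ has a density for every finite $F\subset\Z$, then $B$ is admissible if and only if for every $R$ this density equals $1$ for some $R$-separated $F$.
\end{thm}

\begin{proof}
Both statements imply $N(T)\gg T$. For the first this follows from (C) and $b(X,\theta)\le N(X)$. For the second, suppose that $T_k\ge2k^2$ and $N(T_k)\le T_k/k^2$. Then $N(2T)=o(T)$ on the thick set
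\begin{equation}\label{thick}
 \bigcup_k\,[T_k/(2k),\,T_k/2],
\end{equation}
and the upper limit in 2) is zero. So we may assume $N(T)\asymp T$. Then (C) holds, because $b(X,\theta)\ge\theta N(X)$, and it remains to compare 2) with (H).

\step{$2)\to1)$.} Let (H) fail for $R$, $\delta$ and $(T_k)$. List the finite nonempty $R$-separated sets $F_j\subset\Z$ and put $E_j=F_j+[-\delta,\delta]$. After passing to a subsequence we have $T_k\ge2k^2$ and $\Sigma_{E_j}(T_k,\theta_j)\le T_k/k^2$ for $j\le k$, with suitable $\theta_j>0$. Let $j\le k$, $T_k/(2k)\le T\le T_k/2$ and $T/2<2^l\le T$. A set attaining $a_{E_j}(2^l,\theta_j)$ has at least $\theta_jT/2$ elements $m$, and $m+F_j$ meets $B$ for at most $2T/k$ of them. So 2) fails on the set \eqref{thick}.

\step{$1)\to2)$.} Let 2) fail for $R$ and $\cT$. Choose $T_k$ with $[T_k/k,T_k]\subset\cT$ and $T_k/k\to\infty$. If $E$ is an $(R+1,1/4)$-comb, then $E\cap\Z$ is $R$-separated. So there is $\theta>0$ with $a_E(2^l,\theta)=0$ for all large $2^l\in\cT$. Since $a_E(X,\theta)\ll_EX$, we get $\Sigma_E(T_k,\theta)\ll_ET_k/k$, and (H) fails.
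\end{proof}

\begin{thm}\label{examples}
Let $\alpha>0$. A nondecreasing sequence $(t_n)$ of positive numbers is admissible in each of the following cases.
\begin{itemize}
\item[\textup{(a)}] $t_n=\alpha\gamma_n$.
\item[\textup{(b)}] $t_n=o(n)$ and $t_{n+1}-t_n\asymp t_n/n$. This includes the Gram points, and $n^\beta$ for $0<\beta<1$.
\item[\textup{(c)}] $t_{n+1}-t_n\to\alpha$.
\item[\textup{(d)}] $(t_n)$ lists $\alpha B$, where $B\subset\N$ is infinite with bounded gaps and the number of distinct sets $(B-m)\cap[0,L)$, $m\in\N$, is $e^{o(L)}$. This includes the Beatty sequences $\lfloor n\beta+\beta'\rfloor$ with $\beta\ge1$, $\beta'\ge0$.
\end{itemize}
In each of the following cases there is a universal $Z\in\cZ$ with an approximation set that contains no $t_n$ at all.
\begin{itemize}
\item[\textup{(e)}] $t_n/n\to\infty$, as for the primes.
\item[\textup{(f)}] $t_n$ is the $n$th squarefree number.
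\item[\textup{(g)}] $t_n=n+\kappa d_n$, where $0<\kappa<1$ and $d_1,d_2,\dots$ are the digits of a number that is normal in base $2$.
\end{itemize}
\end{thm}

\begin{proof}
A doubling measure satisfies (H) and (C) if the following two statements hold for large $X$.
\begin{itemize}
\item[(H$'$)] For all $R,\delta>0$ there is an $(R,\delta)$-comb $E$ such that, for each $\theta>0$, we have $\nu(m+E)\gg_{E,\theta}N(X)/X$ for all but $\theta X$ of the integers $1\le m\le X$.
\item[(C$'$)] For each $\theta>0$, unit intervals of mass $\ll_\theta N(X)/X$ carry all but $\theta N(X)$ of the mass of $[0,X]$.
\end{itemize}
Indeed, these give $a_E(X,2\theta)\gg N(X)$ and $b(X,2\theta)\gg X$ for $\theta<1/2$.

(a) We may take $\alpha=1$. Write
\[
 N(T)=\frac T{2\pi}\log\frac T{2\pi e}+\Delta(T).
\]
The Riemann--von Mangoldt formula gives $\Delta(T)\ll\log T$, and hence doubling and (C$'$). Selberg \cite{Selberg} proved unconditionally that
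\[
 \int_1^T\Delta(t)^2\,dt\ll T\log\log T .
\]
Take $E=[-\delta,\delta]$, where we may assume $\delta<1/2$. Suppose that $\sqrt X\le m\le X$ and $\nu(m+E)<(\delta/20)\log X$. For $t\in[m-\delta,m]$, the main term of $N(t+\delta)-N(t)$ is at least $\frac{\delta}{4\pi}\log X-O(1)$. So $|\Delta(t+\delta)-\Delta(t)|\gg_\delta\log X$ on this interval. By Selberg's bound there are $O_\delta(X\log\log X/\log^2X)$ such $m$. This proves (H$'$).

(b) We have $\log(t_m/t_n)\asymp\log(m/n)$ for $m>n$. So for fixed $0<\vartheta<1$ and large $X$, the quotient $N(\vartheta X)/N(X)$ lies between constant multiples of two fixed positive powers of $\vartheta$. In particular $\nu$ is doubling. The gaps of the sequence in $[\vartheta X,2X]$ are $\asymp_\vartheta X/N(X)=o(1)$. Each interval of fixed length in this range therefore has mass $\asymp N(X)/X$. Taking $\vartheta$ small gives (C$'$), and (H$'$) with $E=[-\delta,\delta]$.

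(c) Here $N(T)\sim T/\alpha$ and (C$'$) is clear. Enlarge $R$ to a multiple of $\alpha$, and take the comb $F+[-\delta/2,\delta/2]$ of Lemma \ref{comb}(ii) with $J=1$. On an interval of fixed length around $m$, the sequence is within $o(1)$ of a progression of difference $\alpha$. So $m+F+[-\delta,\delta]$ contains a term for all large $m$, which gives (H$'$).

(d) Let $B$ meet every set of $g$ consecutive positive integers, and fix an integer $q\ge R+g$. Form $F$ by choosing one integer from each interval $[jq,jq+g)$, $0\le j<J$, uniformly and independently. The probability that $m+F$ misses $B$ for some $m\in\N$ is at most $e^{o(J)}(1-1/g)^J$. This is less than $1$ for large $J$, so Theorem \ref{integers} applies.

In the last three cases it suffices, by Lemma \ref{rich}, to show that the complement of the sequence is rich. In (e) only $o(X)$ of the sets $m+E$ with $m\le X$ contain a term. In (f) the Chinese remainder theorem gives, for each $L$, a progression of $m$ such that $[m-L,m+L]$ contains no squarefree number. In (g) a $(3,\kappa/4)$-comb $E$ contains at most one of $n$ and $n+\kappa$ for each integer $n$. So a suitable finite pattern of digits, placed according to $m$, keeps all terms out of $m+E$. This pattern has positive frequency.
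\end{proof}

Case (a) removes the weak Montgomery conjecture from the universality theorem of \cite{GLM}, and extends that theorem to every universal function. We also note that (H) and (C) are independent. The squarefree numbers satisfy only (C). The measure $dt/(1+t)$ satisfies only (H), since for it $a_E(X,\theta)\gg1$ and $b(X,\theta)\ll X^\theta$ for large $X$.

\section{Hybrid universality}

Let $\GG$ be $\R$ or $\alpha\Z$, and let $\mu$ be Lebesgue measure or counting measure, respectively, on $\GG\cap[0,\infty)$. Let $(\psi_t)_{t\in\GG}$ be a continuous action of $\GG$ on a compact metric space $\Omega$, and fix $x\in\Omega$. The action is \emph{minimal} if $\Omega$ has no nonempty proper closed invariant subset.

\begin{defn}
We call $Z$ \emph{$(\Omega,x)$-hybrid universal} if, for every target $\ff$ and every nonempty open set $O\subset\Omega$, the set
\begin{equation}\label{Hset}
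 H=\{t\in\GG:t\in A_Z(\ff),\ \psi_tx\in O\}
\end{equation}
has positive lower $\mu$-density.
\end{defn}

\begin{thm}\label{hybrid}
For every such action and every $x\in\Omega$, the following statements are equivalent.
\begin{enumerate}
\item The action is minimal.
\item A function is $(\Omega,x)$-hybrid universal if and only if it is universal.
\item Every universal $Z\in\cZ$ is $(\Omega,x)$-hybrid universal.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly $2)\to3)$.

\step{$1)\to2)$.} A hybrid universal function is universal: take $O=\Omega$, and use Lemma \ref{comb}(i) with $E=[-\delta,\delta]$ if $\GG$ is discrete.

Conversely, let $Z$ be universal and let $\ff$ and $O$ be given. Take $R\in\GG$ and $\delta$ as in Lemma \ref{comb}(i). Choose a nonempty open set $O'$ and $0<\delta'\le\delta/2$ with $\psi_vO'\subset O$ for all $v\in\GG\cap[-\delta',\delta']$. Let $Y\subset\Omega$ be a minimal set of the homeomorphism $\psi_R$. The sets $\psi_\tau Y$ with $\tau\in\GG\cap[0,R]$ are also minimal for $\psi_R$. Their union is closed and invariant under $\GG$, so it equals $\Omega$. We may therefore assume that $Y$ meets $O'$, and we have $\psi_\tau x\in Y$ for some $\tau\in\GG$. Finitely many of the sets $\psi_{nR}O'$ cover $Y$. Hence there is $J$ such that any $J$ consecutive terms of $\tau+R\Z$ include a term $u$ with $\psi_ux\in O'$.

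Let $E'$ be the $(R,\delta/2)$-comb of Lemma \ref{comb}(ii). By Lemma \ref{comb}(i) there is an approximation set $V$ with $V+E'+[-\delta/2,\delta/2]\subset A_Z(\ff)$. For each $t\in V$, the set $t+E'$ contains a term $u$ as above, and then $\GG\cap[u-\delta',u+\delta']\subset H$. So there are $c,L>0$ with
\begin{equation}\label{local}
 \mu(H\cap[t-L,t+L])\ge c\qquad(t\in V,\ t\ge L).
\end{equation}
Integration gives $2L\,\mu(H\cap[0,T])\ge c\meas(V\cap[L,T-L])\gg T$.

\step{$3)\to1)$.} Suppose that $Y$ is a nonempty proper closed invariant set. Take a nonempty open set $O$ whose closure misses $Y$. For every $L$ the set
\[
 O_L=\{y\in\Omega:\psi_ty\notin\overline O\text{ for all }t\in\GG\cap[-L,L]\}
\]
is open and contains $Y$. The class $\cZ$ contains a universal function, since $\R$ is rich. So 3) shows that $\{t\in\GG:\psi_tx\in O_L\}$ has positive lower $\mu$-density for every $L$. Taking integer parts of these $t$, we see that $\R\setminus\{t\in\GG:\psi_tx\in O\}$ is rich. By Lemma \ref{rich} there are a universal $Z\in\cZ$ and a target for which $H\cap[0,\infty)$ is empty. This contradicts 3).
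\end{proof}

The hybrid theorems of \cite{Andersson} are the case of the rotation $(z_j)\mapsto(\lambda_j^{-it}z_j)$ of a torus.\footnote{For $\GG=\alpha\Z$ the rotation is minimal exactly when $2\pi/\alpha,\log\lambda_1,\dots,\log\lambda_k$ are linearly independent over $\Q$, and \cite[Definition 4]{Andersson} must be read with this condition. The weaker one printed there allows $\alpha=2\pi$, $\log\lambda_1=\sqrt2$, $\log\lambda_2=1+\sqrt2$, for which $\lambda_1^{-in\alpha}=\lambda_2^{-in\alpha}$.} Other minimal systems give further results. Let $P$ be a nonconstant real polynomial with irrational leading coefficient. Then $P(n)$ modulo $1$ is a coordinate of an orbit of a minimal skew product on a torus. So for any universal $Z$ and $|a|=1$, we may add the requirement $|e^{2\pi iP(n)}-a|<\varepsilon$ to the approximation by $Z(s+in\alpha)$. In the same way, the Thue--Morse system allows us to prescribe the parity of the binary digit sum of $n$.

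\section{Strong, mixed and joint universality}

Let $0\le d_0\le d$ and $Z=(Z_1,\dots,Z_d)$, where $Z_k$ is meromorphic in a strip $S_k$. A target now consists of $\varepsilon>0$ and a pair $(K_k,f_k)$ in each strip, where $f_k$ is required to be zero-free only for $k\le d_0$. Its approximation set is the intersection of the $d$ individual ones. This covers strong universality ($d=1$, $d_0=0$), joint universality ($d_0=d$) and the mixed case. Let $\cZ$ consist of the tuples whose components are as before, except that zeros are allowed for $k>d_0$.

\begin{thm}\label{mixed}
Theorems \ref{main}--\ref{hybrid} hold for mixed joint universality.
\end{thm}

\begin{proof}
The functions enter the proofs only through Lemmas \ref{comb}(i) and \ref{build}. Apply the first to each component, with $g=p$ when $k>d_0$. In the second, let $p_j$ run through $d$-tuples of polynomials, and construct a function $G_k$ for each component from the same sets $W_j$. Put $Z_k=e^{G_k}$ for $k\le d_0$ and $Z_k=G_k$ otherwise. Define $P_j$ and $E_j$ from the first component, and complete $\ff_*$ arbitrarily in the others. If $d_0=0$, omit the exponentials in $P_j$ and in \eqref{approx}. The argument is unchanged, since $0$, like $1$, is at distance more than $2$ from $4$.
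\end{proof}

For example, let $h_1,\dots,h_d$ be distinct positive numbers. A recent preprint of Pa\'nkowski \cite[Theorem 1.1]{Pan26} shows that the shifts $\zeta(s+ih_kt)$ are jointly universal in $1/2<\Re(s)<1$. Applying Theorem \ref{mixed} to $Z_k(s)=\zeta(h_ks)$, we deduce from his result that
\[
 \liminf_{M\to\infty}\frac1M\#\Big\{n\le M:\max_{k\le d}\max_{s\in K_k}|\zeta(s+ih_k\gamma_n)-f_k(s)|<\varepsilon\Big\}>0
\]
for all zero-free targets $(K_k,f_k,\varepsilon)$ in that strip.

\section{Universality in short intervals}

Let $\omega$ be any positive function tending to infinity. We call $Z$ \emph{$(\Omega,x)$-hybrid universal in the intervals $[T,T+\omega(T)]$} if every set \eqref{Hset} satisfies
\[
 \liminf_{T\to\infty}\frac{\mu(H\cap[T,T+\omega(T)])}{\omega(T)}>0 .
\]
When $\Omega$ is a point, this is continuous universality ($\GG=\R$) or discrete universality ($\GG=\alpha\Z$) in these intervals.

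\begin{thm}
For every minimal action, $(\Omega,x)$-hybrid universality in the intervals $[T,T+\omega(T)]$ is equivalent to continuous universality in the same intervals. This also holds in the mixed joint case.
\end{thm}

\begin{proof}
Given continuous universality, integrate \eqref{local} over $V\cap[T+L,T+\omega(T)-L]$. For the converse take $O=\Omega$; we may assume $\GG=\alpha\Z$. Each approximation set contains $V+[-\delta,\delta]$ for another approximation set $V$ and some $\delta<\alpha/2$. The $\gg\omega(T)$ points of $V\cap\GG\cap[T,T+\omega(T)]$ give disjoint intervals of length $2\delta$, and all but at most two of them lie in $[T,T+\omega(T)]$.
\end{proof}

No regularity of $\omega$ is needed here, but the intervals must be measured in the variable $t=n\alpha$. In \cite[Theorem 5]{Andersson} the discrete range is $M\le n\le M+\omega(M)$ instead. With that convention the equivalence can fail, as we now show.

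Let $\omega(T)=\sqrt T$ and take the data of Lemma \ref{build}. Consider the blocks $[l^{3/2},(l+1)^{3/2}]$ that miss all the intervals $[4^k,4^k+2^k/3]$. Assign such a block to $j$ if $l\equiv2^{j-1}\pmod{2^j}$ and its length exceeds $6r_j$. Let $W_j$ run in steps of $3r_j$ through the middle third of each block assigned to $j$. These sets are $(r_j)$-spaced. The blocks near $T$ have length $\asymp T^{1/3}$, and the omitted ones cover at most a proportion $1/3+o(1)$ of $[T,T+\sqrt T]$. So $W_j$ has $\gg_j\sqrt T$ points in this interval, and the resulting $Z$ is continuously universal in the intervals $[T,T+\sqrt T]$. On the other hand, take $\alpha=1/9$ and $M=9\cdot4^k$. Every shift $n\alpha$ with $M\le n\le M+\sqrt M$ lies in $[4^k,4^k+2^k/3]$, so none of them belongs to $A_Z(\ff_*)$.

\end{document}
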